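# A short proof that limit-periodic Jacobi operators with absolutely continuous, homogeneous Cantor spectrum are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fillman proved that, for any positive periodic off-diagonal, a dense set of limit-periodic diagonals gives Jacobi operators with purely absolutely continuous spectrum on a Carleson-homogeneous Cantor set. We give a short proof from first principles. Beyond textbook Floquet theory, which we reprove, it needs dominated convergence, the mean value theorem and one product of $2\times2$ matrices.

## 1. Introduction

Fix a periodic sequence $a=(a_k)_{k\in\mathbb Z}$ of positive numbers. For a bounded real sequence $b$, define $J_b$ on $\ell^2(\mathbb Z)$ by
$$
(J_bu)_k=a_{k-1}u_{k-1}+b_ku_k+a_ku_{k+1},
$$
and write $\Sigma_b$ for its spectrum. Let $\mathcal L$ be the space of real limit-periodic sequences, that is, the closure of the periodic sequences in $\ell^\infty(\mathbb Z)$.

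Write $|\cdot|$ for Lebesgue measure and $B_\delta(x)=(x-\delta,x+\delta)$. A compact set $K\subset\mathbb R$ is *$\tau$-homogeneous* if there is $\delta_0>0$ such that
$$
|K\cap B_\delta(x)|\ge\tau\delta\qquad\text{for all }x\in K,\ 0<\delta\le\delta_0 .
$$

**Theorem.** *For a dense set of $b\in\mathcal L$, the operator $J_b$ has purely absolutely continuous spectrum, and $\Sigma_b$ is a Cantor set that is $\tau$-homogeneous for every $\tau<1$.*

This is the main theorem of Fillman [F, Theorem 1.1], in the slightly stronger form where one dense set serves all $\tau<1$.

### Previous proofs

Avron and Simon [AS] proved the density of absolutely continuous Cantor spectrum for continuum Schrödinger operators. Damanik and Gan [DG] adapted their method to the discrete case $a\equiv1$. These results do not include homogeneity.

Fillman [F] opens every gap of every periodic approximant, following Avila [A], and locates the new gaps near prescribed "break points". He obtains homogeneity by counting bands locally, and the Cantor property from an upper bound on band lengths. For absolute continuity he cites a theorem of Egorova [E].

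Fillman and Lukic [FL] removed the break points by using a lower bound on band lengths. They proved $\tau$-homogeneity for all $\tau<1$ under an explicit rate of periodic approximation. The later treatments by Damanik and Fillman [DF, §5] and Gomez Solis [GS] replace Egorova's theorem by the theory of reflectionless operators. They rely on the theorem of Poltoratski and Remling [PR] that reflectionless measures have no singular part on a homogeneous set.

### What is new

The contribution is the proof, which has three simplifications.

1. **Homogeneity needs no counting or locating of gaps.** At each stage we choose the period first, then a length scale, and only then the perturbation. The *total* measure lost from the spectrum can then be made negligible at that scale. Homogeneity follows from one inequality.
2. **The same step gives absolute continuity.** At a fixed period, dominated convergence shows that both the indicator of the spectrum and the spectral densities vary continuously in $L^1$. This replaces [E], [PR], and the $L^t$ estimates of [AS, DG].
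3. **One explicit gap per stage suffices.** Adding $t$ and $-t$ at adjacent sites removes a chosen energy from the spectrum. We need neither the genericity of open gaps nor an upper bound on band lengths.

Several underlying ideas are borrowed. Making the densities of the approximants converge is the strategy of [AS, DG], and the $L^1$ argument is Scheffé's [S]. Matching each scale with an approximant comes from [F]. Lemma 2(b) is a qualitative version of the band estimate in [FL]. Opening a gap by making a monodromy matrix hyperbolic is a familiar device; see [FO, EFGL].

No result of these papers is used below. Unlike [E, FL, GS], we do not obtain an explicit approximation rate, which the theorem does not require.

We use the spectral theorem, Stieltjes inversion, and the standard bound
$$
\operatorname{dist}(x,\Sigma_c)\le\|J_b-J_c\|=\|b-c\|_\infty\qquad(x\in\Sigma_b).\tag{1}
$$

## 2. Periodic operators

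This section is textbook material (see [T, Chapter 7]), included to make the paper self-contained.

Let $P_q$ be the space of real $q$-periodic sequences. Throughout, the index $q$ is also a period of $a$. For $b\in P_q$, put
$$
T_k(z)=\frac1{a_k}\begin{pmatrix}z-b_k&-1\\a_k^2&0\end{pmatrix},
\qquad M_k=T_{k+q-1}\cdots T_k .
$$
These matrices have determinant $1$, and the $M_k$ are conjugate to one another. Their common trace $D=D_b$ is a real polynomial in $z$ of degree $q$. Let $Q_k=Q_{b,k}$ be the upper right entry of $M_k$, and let $(e_k)$ be the standard basis of $\ell^2(\mathbb Z)$.

**Lemma 1.** *Let $b\in P_q$.*

*(a) $\Sigma_b=\{z\in\mathbb C: D(z)\in[-2,2]\}$.*

*(b) $\Sigma_b$ is a union of intervals, each of which $D$ maps onto $[-2,2]$.*

*(c) The spectral measure of $e_k$ is absolutely continuous, with density*
$$
g_{b,k}(x)=\frac{|Q_k(x)|}{\pi\sqrt{4-D(x)^2}}\quad\text{if }|D(x)|<2,
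\qquad g_{b,k}(x)=0\quad\text{otherwise.}
$$

*Proof.* (a) A sequence $u$ solves the difference equation $J_bu=zu$ exactly when $T_k(z)$ maps $(u_k,a_{k-1}u_{k-1})^\top$ to $(u_{k+1},a_ku_k)^\top$ for all $k$. Write $D(z)=w+w^{-1}$ with $|w|\le1$. Eigenvectors of $M_1(z)$ give nonzero solutions $u^\pm$ with $u^\pm_{k+q}=w^{\pm1}u^\pm_k$.

If $D(z)\in[-2,2]$, then $|w|=1$. The truncations $v_N=\mathbf 1_{[-N,N]}u^+$ satisfy $\|v_N\|\to\infty$, while $\|(J_b-z)v_N\|$ stays bounded. Hence $z\in\Sigma_b$.

Otherwise $|w|<1$. The determinant of
$$
V_k=\begin{pmatrix}u_k^+&u_k^-\\a_{k-1}u^+_{k-1}&a_{k-1}u^-_{k-1}\end{pmatrix}
$$
is then nonzero and independent of $k$, and we normalize it to be $1$. The symmetric kernel $u^-_{\min(j,k)}u^+_{\max(j,k)}$ is $O(|w|^{|j-k|/q})$, so it defines a bounded operator. Substitution shows that this operator inverts $J_b-z$. Hence $z\notin\Sigma_b$.

(b) For $y\in[-2,2]$, the roots of $D-y$ lie in $\Sigma_b$ and so are real. The ordered roots $\lambda_1(y)\le\dots\le\lambda_q(y)$ are continuous in $y$. The sets $\lambda_j([-2,2])$ are the required intervals.

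(c) Let $\operatorname{Im}z>0$. By the proof of (a),
$$
G(z):=\langle e_k,(J_b-z)^{-1}e_k\rangle=u_k^-u_k^+ .
$$
The upper right entry of $M_k=V_k\operatorname{diag}(w,w^{-1})V_k^{-1}$ is $Q_k=(w^{-1}-w)u_k^-u_k^+$. Therefore
$$
G^2=\frac{Q_k^2}{D^2-4}.
$$
Since $\operatorname{Im}G>0$, we have $\operatorname{Im}G=\sqrt{(|G^2|-\operatorname{Re}(G^2))/2}$. Thus $\pi^{-1}\operatorname{Im}G(x+iy)\to g_{b,k}(x)$ as $y\downarrow0$, locally uniformly off the finite set $\{D=\pm2\}$. By Stieltjes inversion, the spectral measure equals $g_{b,k}\,dx$ off that set.

It remains to exclude atoms. An eigenspace of $J_b$ has dimension at most $2$ and is invariant under the shift by $q$. If it were nonzero, it would contain an eigenvector of that shift, and no such vector lies in $\ell^2(\mathbb Z)$. ∎

## 3. Two observations

For periodic $b$ and $c$, define
$$
d(b,c)=\|b-c\|_\infty+|\Sigma_b\,\triangle\,\Sigma_c|+\sup_{k\in\mathbb Z}\|g_{b,k}-g_{c,k}\|_{L^1(\mathbb R)} .
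$$
The spectra and spectral densities depend only on the operators, so $d$ does not depend on the period used to compute them.

**Lemma 2 (fixed period).** *Let $b\in P_q$.*

*(a) $d(b,c)\to0$ as $c\to b$ within $P_q$.*

*(b) There is $\ell>0$ such that, for every $c\in P_q$ with $\|c-b\|_\infty\le1$, the set $\Sigma_c$ is a union of intervals of length at least $\ell$.*

*Proof.* The coefficients of $D_c$ and $Q_{c,k}$ are continuous in $c\in P_q$. For $\|c-b\|_\infty\le1$, all the spectra $\Sigma_c$ lie in one compact interval $X$.

(a) Let $c\to b$. By Lemma 1, $\mathbf 1_{\Sigma_c}\to\mathbf 1_{\Sigma_b}$ and $g_{c,k}\to g_{b,k}$ pointwise off the finite set $\{D_b=\pm2\}$. Dominated convergence gives $|\Sigma_b\triangle\Sigma_c|\to0$. Both densities have integral $1$, so it also gives
$$
\|g_{b,k}-g_{c,k}\|_{L^1}=2\int(g_{b,k}-g_{c,k})_+\,dx\longrightarrow0,
$$
with $g_{b,k}$ as the dominating function. By periodicity, only $q$ values of $k$ need be considered.

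(b) By compactness, $|D_c'|\le C$ on $X$ for all such $c$. By the mean value theorem, each interval in Lemma 1(b) has length at least $4/C$. ∎

**Lemma 3 (one gap).** *Let $b\in P_p$ and let $I$ be a nonempty open interval. For every sufficiently large integer $m$, there are $c\in P_{mp}$ arbitrarily close to $b$ with $I\not\subset\Sigma_c$.*

*Proof.* We may assume $I\subset\Sigma_b$, since otherwise $c=b$ works. Then $D_b(I)$, computed with period $p$, is a nondegenerate subinterval of $[-2,2]$. So for every large $m$ there are $E\in I$ and an integer $j$ with
$$
D_b(E)=2\cos(2\pi j/m)\in(-2,2).
$$
The matrix $M_1(E)$ has the distinct eigenvalues $e^{\pm2\pi ij/m}$. With $q=mp$, it follows that $T_q(E)\cdots T_1(E)=M_1(E)^m$ is the identity.

Let $c$ be obtained from $b$ by adding $t$ at the sites $k\equiv1$ and subtracting $t$ at the sites $k\equiv0\pmod q$. This replaces $T_q$ and $T_1$ by
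$$
\begin{pmatrix}1&t/a_q^2\\0&1\end{pmatrix}T_q
\qquad\text{and}\qquad
T_1\begin{pmatrix}1&0\\t&1\end{pmatrix}.
$$
Hence, for every $t\ne0$,
$$
D_c(E)=\operatorname{tr}\left[\begin{pmatrix}1&t/a_q^2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}\right]=2+\frac{t^2}{a_q^2}>2,
$$
so $E\notin\Sigma_c$. ∎

## 4. Proof of the theorem

Let $b^0\in P_{q_0}$ and $0<\varepsilon\le1$. It suffices to find a suitable $b\in\mathcal L$ with $\|b-b^0\|_\infty<\varepsilon$.

List the nonempty open intervals with rational endpoints as $I_1,I_2,\dots$. We construct periodic sequences $b^n$, writing $\Sigma_n=\Sigma_{b^n}$. Set $r_0=\varepsilon$ and pick any real $E_0\notin\Sigma_0$. At stage $n\ge1$, make three choices in the following order.

1. **The period.** By Lemma 3, choose a multiple $q_n$ of $q_{n-1}$ such that $P_{q_n}$ contains sequences $c$ arbitrarily close to $b^{n-1}$ with $I_n\not\subset\Sigma_c$.
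2. **The scale.** Let $\ell_n$ be given by Lemma 2(b) for $b^{n-1}$, regarded as an element of $P_{q_n}$. Put
$$
r_n=\min\{\ell_n,\ r_{n-1}/2,\ \operatorname{dist}(E_{n-1},\Sigma_{n-1})\}>0 .
$$
3. **The perturbation.** By Lemma 2(a), one of the sequences $c$ in step 1 satisfies $d(b^{n-1},c)<2^{-n}r_n$. Call it $b^n$, and pick $E_n\in I_n\setminus\Sigma_n$.

Then $r_n\downarrow0$. Since $\|b^n-b^{n-1}\|_\infty<1$, the following hold for all $n\ge1$:

- **(A)** $d(b^{n-1},b^n)<2^{-n}r_n$.
- **(B)** $\Sigma_n$ is a union of intervals of length at least $r_n$.
- **(C)** $E_n\in I_n$ and $\operatorname{dist}(E_n,\Sigma_n)\ge r_{n+1}$.

By (A), the $b^n$ converge uniformly to some $b\in\mathcal L$. Write $\Sigma=\Sigma_b$. By (1), a point lying in $\Sigma_m$ for all $m\ge n$ lies in $\Sigma$. Hence $\Sigma_n\setminus\Sigma\subset\bigcup_{m>n}(\Sigma_{m-1}\setminus\Sigma_m)$, and
$$
\|b-b^n\|_\infty+|\Sigma_n\setminus\Sigma|\ \le\ \sum_{m>n}d(b^{m-1},b^m)\ <\ 2^{-n}r_{n+1}\qquad(n\ge0).\tag{2}
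$$
In particular, $\|b-b^0\|_\infty<\varepsilon$.

**Homogeneity.** Given $\tau<1$, choose $N\ge1$ with $1-2^{-N}\ge\tau$. Let $x\in\Sigma$ and $0<\delta\le r_N$, and take $n\ge N$ with $r_{n+1}<\delta\le r_n$.

By (1), there is $y\in\Sigma_n$ with $|x-y|\le\|b-b^n\|_\infty$. By (B), $|\Sigma_n\cap B_\delta(y)|\ge\delta$. Moving the center from $y$ to $x$ loses measure at most $|x-y|$, and replacing $\Sigma_n$ by $\Sigma$ loses at most $|\Sigma_n\setminus\Sigma|$. So (2) gives
$$
|\Sigma\cap B_\delta(x)|\ \ge\ \delta-|x-y|-|\Sigma_n\setminus\Sigma|\ \ge\ \delta-2^{-n}r_{n+1}\ \ge\ \tau\delta .
$$

**Cantor spectrum.** By (C) and (2), $\operatorname{dist}(E_n,\Sigma_n)>\|b-b^n\|_\infty$. Thus $E_n\notin\Sigma$ by (1). The compact set $\Sigma$ therefore contains no $I_n$, so it is totally disconnected. Being homogeneous, it has no isolated points.

**Absolute continuity.** Fix $k\in\mathbb Z$. By (A), the densities $g_{b^n,k}$ converge in $L^1(\mathbb R)$ to some $g_k$. Since $J_{b^n}\to J_b$ in norm, for every nonreal $z$ we have
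$$
\langle e_k,(J_b-z)^{-1}e_k\rangle=\lim_{n\to\infty}\int\frac{g_{b^n,k}(x)}{x-z}\,dx=\int\frac{g_k(x)}{x-z}\,dx .
$$
So the spectral measure of $e_k$ for $J_b$ is $g_k\,dx$. The absolutely continuous subspace of $J_b$ is closed and contains every $e_k$, so it is all of $\ell^2(\mathbb Z)$. ∎

## 5. A supplement: prescribed hulls

The proof of the theorem is complete. Because Lemma 3 allows every large $m$, the same construction gives the Cantor-group version [F, Theorem 1.5] whenever the period of $a$ is compatible with the group. Compatibility is automatic for Schrödinger operators, where $a\equiv1$.

**Corollary.** *Let $\Omega$ be an infinite compact, totally disconnected abelian group with topological generator $\theta$. Suppose that $a$ has a period $p$ equal to the index of an open subgroup of $\Omega$. Then for a dense set of $f\in C(\Omega,\mathbb R)$, and for every $\omega\in\Omega$, the sequence $b_k=f(\omega+k\theta)$ satisfies the conclusions of the theorem.*

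*Proof.* The open subgroups form a neighborhood base at $0$, and each contains open subgroups of arbitrarily large index. So it suffices to approximate a function $f_0$ defined on $\Omega/U_0$, where $U_0$ is an open subgroup of index divisible by $p$.

For an open subgroup $U$ of index $q$, the quotient $\Omega/U$ is cyclic and generated by $\theta$. Hence $f\mapsto(f(k\theta))_k$ identifies the functions on $\Omega/U$ isometrically with the $q$-periodic sequences. We can therefore run Section 4 with $b^n_k=f_n(k\theta)$, where $f_n$ is defined on $\Omega/U_n$ and $U_0\supset U_1\supset\cdots$.

We treat the $p$ translates of $a$ simultaneously. Replace $d$ by its maximum over these translates, and $\ell_n$ by its minimum. Let the stages run through all pairs consisting of a rational interval and a translate of $a$, opening and protecting a gap for one pair at each stage. Then, for each translate, (A) and (B) hold at every stage, and (C) holds at stages that exhaust the rational intervals. The $f_n$ converge uniformly to some $f$ within $\varepsilon$ of $f_0$.

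Given $\omega$, choose integers $k_n$ with $\omega\in k_n\theta+U_n$. Then $k_n\equiv k_0\pmod p$, so the triple
$$
\big(a,\ f_{n-1}(\omega+\cdot\,\theta),\ f_n(\omega+\cdot\,\theta)\big)
$$
is the translate by $k_n$ of $(a_{\cdot-k_0},\,b^{n-1},\,b^n)$. Properties (A)–(C) are invariant under a common translation. The limiting argument of Section 4 therefore applies to $f(\omega+\cdot\,\theta)$. ∎
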